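# Zoll magnetic flows on flat tori from one phase-space average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asselle and Benedetti determined the mean values for which a flat torus carries a non-constant Zoll magnetic function of one variable. We give a one-page, self-contained proof of their theorem. The rigidity statement follows from averaging the velocity against a first integral. It needs no topological input, no sign information on the magnetic function, and no return map.

## 1. The theorem

Fix $L>0$, let $\Lambda=\mathbb Z+iL\mathbb Z$, and give $\mathbb C/\Lambda$ the flat metric. Write $z=x+iy$. Let $b=b(x)$ be a smooth, real, $1$-periodic function with mean $\beta=\int_0^1 b\,dx$. As in [1], we choose the orientation so that $\beta\ge0$. The magnetic geodesics are the unit-speed curves with curvature $b$:

$$\dot z=e^{i\theta},\qquad \dot\theta=b(x).\tag{1}$$

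These equations define a vector field $X$ on the unit tangent bundle $M=\mathbb C/\Lambda\times\mathbb R/2\pi\mathbb Z$.

We call $b$ *Zoll* if the orbits of $X$ are those of a smooth free circle action on $M$ (see [1] and [4, Definition 1.1]). In that case the minimal period $T:M\to(0,\infty)$ is continuous. Indeed, the action is generated by $\rho X$ for a smooth nowhere-zero function $\rho$, and $T$ is obtained by integrating $|\rho|$ along the action.

We use Bessel's integral as the definition of the first Bessel function:

$$J_1(k)=\frac1{2\pi}\int_0^{2\pi}e^{i(\theta-k\sin\theta)}\,d\theta .$$

It is odd (replace $\theta$ by $\theta+\pi$), and $J_1'(0)=1/2$. Put

$$\mathcal B=\{2\pi n/\xi:\ n=1,2,\dots,\ \ \xi>0,\ \ J_1(\xi)=0\}.$$

**Theorem** (Asselle–Benedetti [1, Theorem 2.1]).

**(a)** *If $\beta\in\mathcal B$, there is a smooth family of positive Zoll functions $b_s(x)$, $|s|<1/\beta$, all of mean $\beta$, such that*

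$$b_0\equiv\beta,\qquad \partial_sb_s|_{s=0}\not\equiv0,\qquad \lim_{s\to\pm1/\beta}\max b_s=\infty .$$

**(b)** *If $\beta>0$ and $\beta\notin\mathcal B$, the only Zoll function $b(x)$ of mean $\beta$ is the constant. No Zoll function has mean $0$.*

## 2. Previous proofs and what is new

The proof in [1] has four stages.

1. The geodesics of a Zoll system on the torus are contractible. This is an outside input. It can be proved by Poincaré duality for circle bundles [5, Proposition 1.3] or by the classification of Seifert fibrations [4, Remark 1.2].
2. Hence the first integral has no critical points. This gives $b>0$ and a global surface of section.
3. The first integral is inverted to give new coordinates. In these one computes the return map and a generating function for it.
4. The Fourier coefficients of the generating function are expressed through $J_1$.

The shortest later treatment I know is [2, Section 6], which takes the Fourier coefficients of the shift of the return map directly. The Nash–Moser construction [3] and the twistor construction [6] give many more Zoll systems. They are perturbative and let the metric vary, so they do not yield the theorem above.

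**What is new is the proof of (b).** The four stages are replaced by the single identity (3) below. It holds for every $b$, including those that change sign. Its proof is one line, because the velocity times an exponential of the first integral is Bessel's integrand times a function of $x$. To finish, we observe that a smooth measure-preserving circle map cannot contract anywhere. The only tools are the invariance of volume under a divergence-free flow, dominated convergence, and the fact that a measure on the circle is determined by its Fourier coefficients.

The first integral and the examples in (a) are those of [1]. We check the examples by one direct integration. For $b>0$, the right side of (3) is, up to normalization and a substitution, the Fourier coefficient computed in [1, 2]. Testing a velocity against conserved quantities is the idea behind Mazur's bound in statistical mechanics [7]. The case $k=0$ of (3) is an asymptotic-cycle computation in the sense of Schwartzman [8], and is an elementary counterpart of the duality argument in [5].

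## 3. Proof of the theorem

Let $B(x)=\int_0^x b$, so that $B(x+1)=B(x)+\beta$. We always lift the curve $z(t)$ to $\mathbb C$. By (1),

$$\frac{d}{dt}\big(B(x)-\sin\theta\big)=b\cos\theta-b\cos\theta=0.\tag{2}$$

### Proof of (b)

**Step 1: the average.** Let $k$ be any real number with $k\beta\in2\pi\mathbb Z$. Then

$$G=e^{ik(B(x)-\sin\theta)}$$

is a well-defined function on $M$, and it is invariant under the flow by (2). The probability measure $d\mu=dx\,dy\,d\theta/(2\pi L)$ is also invariant, because $X$ is divergence-free. So $\int_M G\,e^{i\theta(\tau)}\,d\mu$, taken over all initial conditions, does not depend on the time $\tau$. Averaging over $\tau\in[0,t]$ gives, for every $t>0$,

$$\boxed{\ \int_M G\,\frac{z(t)-z(0)}{t}\,d\mu=\int_M G\,e^{i\theta}\,d\mu=J_1(k)\int_0^1e^{ikB(x)}\,dx.\ }\tag{3}$$

**Step 2: if $b$ is Zoll, the average vanishes.** The displacement over one period, $D=z(T)-z(0)$, is a continuous function from the connected space $M$ to the lattice $\Lambda$. It is therefore constant. The quotient $(z(t)-z(0))/t$ has modulus at most $1$ and tends to $D/T$ as $t\to\infty$. By dominated convergence, (3) becomes

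$$D\int_M\frac GT\,d\mu=J_1(k)\int_0^1e^{ikB(x)}\,dx .$$

For $k=0$ we have $G=1$ and $J_1(0)=0$, so $D=0$. Therefore

$$J_1(k)\int_0^1e^{ikB(x)}\,dx=0\qquad\text{whenever }k\beta\in2\pi\mathbb Z.\tag{4}$$

This rules out $\beta=0$: every $k$ would be allowed, and both factors are non-zero for small $k\ne0$.

**Step 3: if $\beta>0$ and $\beta\notin\mathcal B$, then (4) forces $b\equiv\beta$.** Here $J_1(2\pi n/\beta)\neq0$ for every integer $n\ne0$. By (4), the circle map $h=B/\beta:\mathbb R/\mathbb Z\to\mathbb R/\mathbb Z$ satisfies

$$\int_0^1e^{2\pi i n h(x)}\,dx=0\qquad(n\neq0).$$

Thus Lebesgue measure and its image under $h$ have the same Fourier coefficients, so $h$ preserves Lebesgue measure. For every arc $A$,

$$|A|\le|h^{-1}(h(A))|=|h(A)|\le\int_A|h'|\,dx .$$

Shrinking $A$ to a point gives $|h'|\ge1$, that is, $|b|\ge\beta$ everywhere. Since $b$ is continuous with mean $\beta$, we get $b\equiv\beta$.

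Conversely, the constant $\beta>0$ is Zoll, since its geodesics are the circles of radius $1/\beta$. ∎

### Proof of (a)

Let $\beta=2\pi n/\xi$ with $J_1(\xi)=0$, and let $|s|<1/\beta$. Define $B_s(x)$ by Kepler's equation

$$x=\frac{B_s}{\beta}+\frac s\xi\sin(\xi B_s).$$

The right side has positive derivative in $B_s$, and it increases by $1$ when $B_s$ increases by $\beta$. So $B_s(x)$ is smooth in $(s,x)$, with $B_s(0)=0$ and $B_s(x+1)=B_s(x)+\beta$. Hence

$$b_s:=B_s'=\frac{\beta}{1+s\beta\cos(\xi B_s)}$$

is positive and $1$-periodic with mean $\beta$. From this formula,

$$b_0\equiv\beta,\qquad \partial_sb_s|_{s=0}=-\beta^2\cos(2\pi nx),\qquad \max b_s=\frac{\beta}{1-|s|\beta}.$$

It remains to show that $b_s$ is Zoll. Since $\dot\theta=b_s>0$, we may use $\theta$ as time, that is, follow the flow of $X/b_s$. By (2), $B_s(x)=c+\sin\theta$ along each trajectory, with $c$ constant. While $\theta$ increases by $2\pi$, the point $z$ moves by

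$$\int_0^{2\pi}e^{i\theta}\Big(\frac1\beta+s\cos(\xi c+\xi\sin\theta)\Big)d\theta=\pi s\Big(e^{i\xi c}J_1(-\xi)+e^{-i\xi c}J_1(\xi)\Big)=0 .$$

So the flow of $X/b_s$ is an action of $\mathbb R/2\pi\mathbb Z$. It is free because it advances $\theta$ at unit speed. ∎

## 4. Two by-products

Identity (3) gives a quantitative form of (b).

**Corollary 1.** *If $\beta>0$, $\beta\notin\mathcal B$ and $b$ is not constant, there is $\delta>0$ such that $\int_M|z(t)-z(0)|\,d\mu\ge\delta t$ for all $t>0$.*

*Proof.* By Step 3, the right side of (3) is non-zero for some allowed $k$. Let $\delta$ be its modulus, and use $|G|=1$. ∎

We also recover the description of all Zoll functions discussed in [1, Section 2.1].

**Corollary 2.** *A function $b$ of mean $\beta>0$ is Zoll if and only if $b>0$ and the Fourier series of the $\beta$-periodic function $f=(B^{-1})'$ contains only modes $e^{iku}$ with $J_1(k)=0$.*

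*Proof.* Let $b$ be Zoll. A zero of $b$ would give a vertical straight geodesic, contradicting $D=0$. So $b>0$, and the substitution $u=B(x)$ turns (4) into $J_1(k)\int_0^\beta e^{iku}f(u)\,du=0$. For the converse, integrate $dz/d\theta=e^{i\theta}f(c+\sin\theta)$ term by term, as in the proof of (a). ∎

## Appendix. The systolic inequality

The second result of [1], Theorem 2.2, is not needed above. For completeness we give a condensed version of the argument in [1], and claim no novelty for it.

Let $g=dx^2+a(x)^2dy^2$ with $a>0$ smooth and $1$-periodic, and let $b=b(x)$ satisfy $|a'|<ab$. Now put $B(x)=\int_0^xab$, $\Phi=B(1)$ and $\langle b\rangle=\Phi/\int_0^1a$. The *magnetic length* of a contractible closed curve is its length minus the enclosed flux, namely $\oint(dt-B\,dy)$ on a lift to the plane.

**Proposition.** *The least magnetic length of a contractible closed magnetic geodesic with turning number $1$ is at most $\pi/\langle b\rangle$. Equality holds if and only if $(g,b)$ is Zoll.*

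*Proof.* The equations of motion are

$$\dot x=\cos\theta,\qquad a\dot y=\sin\theta,\qquad a\dot\theta=ab-a'\sin\theta>0 .$$

They conserve $c=B-a\sin\theta$, and $\partial_xc=a\dot\theta>0$. So we can solve for $x=x(c,\theta)$, which is $2\pi$-periodic in $\theta$ and satisfies $x(c+\Phi,\theta)=x(c,\theta)+1$. Along a trajectory, $dt=a\,x_c\,d\theta$ and $dy=\sin\theta\,x_c\,d\theta$, where $x_c=\partial x/\partial c$. Integrating by parts over one turn of $\theta$, we define

$$S(c):=\int_0^{2\pi}x\sin\theta\,d\theta=\int\cos\theta\,dx=\int\cos^2\theta\,dt=\int_0^{2\pi}\cos^2\theta\;a(x)\,x_c\,d\theta .$$

By the first expression, $S$ is $\Phi$-periodic and $S'(c)$ is the change in $y$ over one turn. So the geodesics in the statement correspond to the critical points of $S$. Their magnetic length is

$$\oint\big(dt-(c+a\sin\theta)\,dy\big)=\oint\cos^2\theta\,dt=S(c).$$

By the last expression for $S$, we have $\int_0^\Phi S\,dc=\pi\int_0^1a\,dx$. Hence $\min S\le\pi/\langle b\rangle$, with equality exactly when $S'\equiv0$.

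If $S'\equiv0$, using $\theta$ as time gives a free circle action. Conversely, if all orbits are closed, the continuous function $S'$ takes values in $L\mathbb Q$. It is then constant, and it is zero because $S$ is periodic. ∎
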